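\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\varGamma}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\tp}{{}^t}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\DeclareMathOperator{\re}{Re}
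\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{smatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title[Functional equations of Siegel Eisenstein series]{A short proof of the functional equations of Siegel Eisenstein series of an odd prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Gunji determined the functional equations of the Siegel Eisenstein series of degree $n$ and level $p$ with trivial or quadratic character. We give a short proof of this theorem. First, a single linear combination of the $n+1$ series satisfies a scalar functional equation. Secondly, the normalized series of Gunji are exactly its $U(p)$-eigencomponents. Both facts come from one formula of Gindikin--Karpelevich type, and no Fourier expansion is needed.
\end{abstract}

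\maketitle

\section{Introduction}

By the theory of Langlands (\cite{La1}), Eisenstein series satisfy functional equations whose coefficients are intertwining operators. To apply them to classical Siegel modular forms one has to make these coefficients explicit. For the full modular group this was done by Kalinin (\cite{Kal}) and Mizumoto (\cite{Miz}). For the group $\G_0^n(p)$ there are $n+1$ Eisenstein series, and Gunji (\cite{Gu1}) found that their functional equations become simple in a basis of $U(p)$-eigenfunctions. Our purpose is to reach that theorem by a shorter route.

We recall the statement; the standard notation is collected at the end of this section. Let $\psi$ be the trivial character $\chi_0$ or the quadratic character $\chi_p$ modulo an odd prime $p$. Fix $k\in\Z$ with $\psi(-1)=(-1)^k$, and let $\delta\in\{0,1\}$ have the parity of $k$. For $0\le j\le n$ put
\[
E^n_{k,\psi}(w_j;Z,s)=\det(Y)^{s-k/2}\sum_{\g}\psi^*(\g)\,j(\g,Z)^{-k}\,|j(\g,Z)|^{k-2s}.
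\]
The sum is over $P(\Z)\backslash P(\Z)w_j\G_0^n(p)$, and $\psi^*(\eta w_ju)=\psi(\det D_\eta\det D_u)$ for $\eta\in P(\Z)$, $u\in\G_0^n(p)$. It converges for $\re s>\kappa_n:=(n+1)/2$ and has a meromorphic continuation. The operator
\[
(U(p)F)(Z)=p^{-n(n+1)/2}\sum_{S\in\Sym^n(\Z/p)}F\Bigl(\frac{Z+S}{p}\Bigr)
\]
acts triangularly on these series. Its eigenfunctions are
\[
E^{n,(\nu)}_{k,\psi}(Z,s)=\sum_{j=\nu}^n b_{\nu j}\,E^n_{k,\psi}(w_j;Z,s)\qquad(0\le\nu\le n),
\]
where $B_\psi(s)=(b_{ij})$ is the unipotent matrix given in (\ref{eq_b}). The eigenvalues are $p^{l(s,\nu)}$ with $l(s,\nu)=n(k/2-s)+2s\nu-\nu(\nu+1)/2$, and expanding both sides gives
\begin{equation}\label{eq_l}
l(s,\nu)=l(\kappa_n-s,n-\nu).
\end{equation}

Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. If $\psi=\chi_0$ we put $\theta=1$ and $\xi_\psi=\xi$. If $\psi=\chi_p$ we put
\[
\theta=(\sqrt{-1})^{\delta}p^{-1/2},\qquad
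\xi_\psi(s)=\Bigl(\frac p\pi\Bigr)^{(s+\delta)/2}\Gamma\Bigl(\frac{s+\delta}2\Bigr)L(\chi_p,s).
\]
In both cases $\xi_\psi(s)=\xi_\psi(1-s)$. With $\Gamma_n(s)=\pi^{n(n-1)/4}\prod_{i=0}^{n-1}\Gamma(s-i/2)$, set
\begin{align*}
d(s)&=\frac{\Gamma_n(s+k/2)}{\Gamma_n(s+\delta/2)}\,\xi_\psi(2s)\prod_{i=1}^{[n/2]}\xi(4s-2i),\\
\g_\nu(\psi,s)&=\prod_{i=1}^{[\nu/2]}\frac{1-p^{2i-4s}}{1-p^{2\nu+1-2i-4s}}\times
\begin{cases}(1-p^{-2s})/(1-p^{\nu-2s})&\text{if $\psi=\chi_0$,}\\ \theta^\nu&\text{if $\psi=\chi_p$.}\end{cases}
\end{align*}
The completed series are
\[
\E^n_{k,\psi}(w_j;Z,s)=d(s)E^n_{k,\psi}(w_j;Z,s),\quad
\E^{n,(\nu)}_{k,\psi}(Z,s)=\g_\nu(\psi,s)\,d(s)E^{n,(\nu)}_{k,\psi}(Z,s).
\]

\begin{theorem}[{\cite[Theorem 1.2]{Gu1}}]\label{thm_eigen}
For $0\le\nu\le n$,
\[
\E^{n,(\nu)}_{k,\psi}(Z,s)=\E^{n,(n-\nu)}_{k,\psi}(Z,\kappa_n-s).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Gu1}}]\label{thm_matrix}
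Let $\mathbf E(s)$ be the column vector with entries $\E^n_{k,\psi}(w_j;Z,s)$, $0\le j\le n$. Let $T_\psi(s)$ be the anti-diagonal matrix with $\g_\nu(\psi,s)/\g_{n-\nu}(\psi,\kappa_n-s)$ in position $(n-\nu,\nu)$. Then
\[
\mathbf E(\kappa_n-s)=B_\psi(\kappa_n-s)^{-1}\,T_\psi(s)\,B_\psi(s)\,\mathbf E(s).
\]
\end{theorem}

Our strategy is to prove the sum of the $n+1$ equations of Theorem \ref{thm_eigen}, and then to separate the terms by $U(p)$. The point is that this sum is a much simpler series than its terms.

\begin{theorem}\label{thm_scalar}
Put $\mathcal F(Z,s)=\sum_{j=0}^n\theta^j\,\E^n_{k,\psi}(w_j;Z,s)$. Then
\begin{enumerate}[$(1)$]
\item $\mathcal F(Z,s)=\mathcal F(Z,\kappa_n-s)$;
\item $\mathcal F(Z,s)=\sum_{\nu=0}^n\E^{n,(\nu)}_{k,\psi}(Z,s)$.
\end{enumerate}
\end{theorem}

Both parts follow from one local integral over $\Sym^r(\Q_v)$ (Proposition \ref{prop_GK}). Taking $r=n$ at all places $v$ gives (1), and taking $r=\nu$ at $v=p$ gives (2). Apart from elementary facts and the functional equations of $\xi$ and $\xi_\psi$, the only result we assume is the general theorem of Langlands (Theorem \ref{thm_La}), which \cite{Gu1} also assumes.

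The proof in \cite{Gu1} first gets Theorem \ref{thm_eigen} up to an unknown factor, by separate arguments for the two characters. It then finds the factor from the Fourier expansion. This takes an Euler product for the ramified Siegel series, the value of the Siegel series at the zero matrix, Shimura's confluent hypergeometric functions, and the functional equation of Epstein zeta functions of higher rank. We need none of these. Nor do we assume the theorem of Kalinin and Mizumoto, which is Theorem \ref{thm_scalar} (1) for $\psi=\chi_0$.

Several ideas come from earlier work. The matrix of $U(p)$ is due to Walling (\cite{Wal}) and Gunji. The use of (\ref{eq_l}) is Gunji's, and for $\psi=\chi_0$ so is the idea of applying polynomials in $U(p)$ to the equation of level one (\cite[Lemma 4.1]{Gu1}). Factoring an intertwining integral into integrals of rank one is the method of Gindikin--Karpelevich and Langlands (\cite{GK}, \cite{La2}), and Proposition \ref{prop_coeff} is modelled on the basis of Casselman (\cite{Ca}). For $\psi=\chi_p$ the coefficients $\theta^j$ come from the Weil representation: they are the values of the Siegel--Weil section of a suitable lattice whose discriminant has valuation one. He, Li, Shi, Yang and Zhu (\cite{HLSYZ}) have recently computed the intertwining operator on the sections of all vertex lattices by means of local densities, and deduced functional equations of Eisenstein series. Up to normalization, their Theorem 1.4.1 contains the case $r=n$, $v=p$ of Proposition \ref{prop_GK}, which is the local input for (1). We do not use their result. For our section, the reduction to rank one works although the lattice is not self-dual.

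In section \ref{sec_U} we express the $U(p)$-eigencomponents of an Eisenstein series as $p$-adic integrals. In section \ref{sec_GK} we evaluate these integrals and their analogues at the other places. The three theorems are proved in section \ref{sec_FE}, and section \ref{sec_ex} illustrates them in degree $2$.

\begin{notation}
Let $G=\Sp_n$, of matrix size $2n$. We write $g=\begin{smatrix}A_g&B_g\\C_g&D_g\end{smatrix}$, and $j(g,Z)=\det(C_gZ+D_g)$ for $Z=X+\sqrt{-1}\,Y$ in the Siegel upper half space. Let $P\subset G$ be defined by $C_g=0$, and $\G_0^n(p)\subset G(\Z)$ by $C_g\equiv0\bmod p$. Put
\[
\bm(A)=\begin{pmatrix}A&0\\0&\tp A^{-1}\end{pmatrix},\qquad
\bn(x)=\begin{pmatrix}\1_n&x\\0&\1_n\end{pmatrix}.
\]
If $A$ or $x$ has size $r<n$, it stands for $\diag(A,\1_{n-r})$ or $\diag(x,0_{n-r})$. For $I\subset\{1,\dots,n\}$, the element $w_I$ acts as $\begin{smatrix}0&-1\\1&0\end{smatrix}$ on each pair of coordinates $(i,n+i)$ with $i\in I$, and trivially on the others. We put $w_r=w_{\{1,\dots,r\}}$.

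The letter $v$ denotes a place of $\Q$, and $q$ a prime. Let $K_q=G(\Z_q)$, $K_\infty=G(\R)\cap O(2n)$ and $K_0=\{u\in K_p\mid C_u\equiv0\bmod p\}$. On $\Sym^r(\Q_v)$ we use $dx=\prod_{i\le j}dx_{ij}$, with Lebesgue measure on $\R$ and volume one on $\Z_q$.
\end{notation}

\section{The $U(p)$-operator and its eigenfunctions}\label{sec_U}

In this section $\re s>\kappa_n$.

\subsection{Siegel Eisenstein series in adelic terms}

Let $\w=\prod_v\w_v$ be the idele class character attached to $\psi$. Thus $\w^2=1$ and $\w_\infty=\sgn^k$; for $q\ne p$, $\w_q$ is unramified with $\w_q(q)=\psi(q)$; and $\w_p(p)=1$, $\w_p=\psi$ on $\Z_p^\times$. Let $I_v(s)$ be the space of smooth functions on $G(\Q_v)$ with
\[
f(\eta g)=\w_v(\det D_\eta)\,|\det D_\eta|_v^{-2s}f(g)\qquad(\eta\in P(\Q_v)).
\]
We put
\[
V(s)=\{\varphi\in I_p(s)\mid \varphi(gu)=\psi(\det D_u)\varphi(g)\text{ for }u\in K_0\}.
\]
Since $G(\Q_p)=\coprod_jP(\Q_p)w_jK_0$, this space has a basis $h_0,\dots,h_n$ with $h_i(w_j)=1$ for $i=j$ and $0$ otherwise. The $h_i$ are well defined for the same reason as $\psi^*$. Namely, if $\eta w_j=w_ju$, then $\det D_\eta$ and $\det D_u$ are, modulo $p$, the determinants of $\eta$ on two Lagrangian subspaces $L,L'$. They differ by a square, because $L/(L\cap L')$ and $L'/(L\cap L')$ are dual.

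We choose one vector $f_{v,s}\in I_v(s)$ at each place. For $q\ne p$ let $f_{q,s}=1$ on $K_q$. With $\bfi=\sqrt{-1}\,\1_n$, let
\[
f_{\infty,s}(g)=j(g,\bfi)^{-k}|j(g,\bfi)|^{k-2s},\qquad f_{p,s}=\sum_{j=0}^n\theta^jh_j.
\]
The restriction $\phi_v$ of $f_{v,s}$ to $K_v$ does not depend on $s$. It is a character of $K_v$, except when $v=p$ and $\psi=\chi_p$.

For $\varphi\in V(s)$ define
\begin{equation}\label{eq_E}
E(\varphi;Z)=\det(Y)^{s-k/2}\!\!\sum_{\g\in P(\Q)\backslash G(\Q)}\!\!\varphi(\g)\prod_{q\ne p}f_{q,s}(\g)\cdot j(\g,Z)^{-k}|j(\g,Z)|^{k-2s}.
\end{equation}
This is $\det(Y)^{-k/2}$ times the adelic Eisenstein series of $\varphi\otimes\bigotimes_{v\ne p}f_{v,s}$, evaluated at $\bn(X)\bm(Y^{1/2})\in G(\R)$. Taking the representatives $\g$ in $G(\Z)$, we get
\begin{equation}\label{eq_Eh}
E(h_j;Z)=E^n_{k,\psi}(w_j;Z,s).
\end{equation}

\subsection{The $U(p)$-operator as an integral}

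Let $\tau=\diag(p\1_n,\1_n)$. The map $g\mapsto\tau^{-1}g\tau$ replaces $(A,B,C,D)$ by $(A,B/p,pC,D)$. For $\varphi\in V(s)$ put
\begin{equation}\label{eq_U}
(U\varphi)(g)=p^{n(k/2-s)}\int_{\Sym^n(\Z_p)}\varphi\bigl(\tau^{-1}g\,\bn(x)\tau\bigr)\,dx.
\end{equation}
The integrand depends only on $x\bmod p$.

\begin{lemma}\label{lem_U}
We have $U\varphi\in V(s)$ and $U(p)E(\varphi;Z)=E(U\varphi;Z)$.
\end{lemma}

\begin{proof}
Clearly $U\varphi\in I_p(s)$. Each $u\in K_0$ is uniquely $\bn(x)u'$ with $x\in\Sym^n(\Z_p)$ and $B_{u'}=0$, and $\tau^{-1}u'\tau\in K_0$ has the same $D$-block as $u$. So the integral in (\ref{eq_U}) is the mean of $\psi(\det D_u)\varphi(\tau^{-1}gu\tau)$ over $u\in K_0$, whence $U\varphi\in V(s)$.

In the series (\ref{eq_E}) for $E(\varphi;(Z+S)/p)$, replace $\g$ by $\g'=\tau^{-1}\g\,\bn(-S)\tau$. We have $j(\g',(Z+S)/p)=j(\g,Z)$, and $f_{q,s}(\g')=f_{q,s}(\g)$ for $q\ne p$. The power of $\det(Y/p)$ contributes $p^{n(k/2-s)}$. Averaging over $S$ gives $E(U\varphi;Z)$.
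\end{proof}

\begin{lemma}\label{lem_power}
For $N\ge1$ and $0\le r\le n$,
\[
(U^N\varphi)(w_r)=p^{N\,l(s,r)}\int_{p^{-N}\Sym^r(\Z_p)}\varphi(w_r\bn(x))\,dx.
\]
\end{lemma}

\begin{proof}
Since $\bn(x)\tau\bn(x')=\bn(x+px')\tau$, the operator $U^N$ is given by (\ref{eq_U}) with $\tau^N$ and $p^{Nn(k/2-s)}$ in place of $\tau$ and $p^{n(k/2-s)}$. If the upper left $r\times r$ block of $x$ vanishes, then $w_r\bn(x)w_r^{-1}$ is a unipotent element of $P$. So for $g=w_r$ we may integrate over $\Sym^r(\Z_p)$ only. There
\[
\tau^{-N}w_r\bn(x)\tau^N=\bm(p^{-N}\1_r)\,w_r\,\bn(p^{-N}x).
\]
The first factor contributes $p^{2srN}$, and rescaling $x$ contributes $p^{-Nr(r+1)/2}$.
\end{proof}

The case $N=1$ gives the matrix of $U$. Let $W^j_m(\psi)$ be the sum of $\psi(\det\lambda)$ over all $S\in\Sym^j(\F_p)$ of rank $m$, where $S$ is equivalent to $\diag(0_{j-m},\lambda)$; in particular $W^j_0(\psi)=1$. For $i\le j$ put $m_{ij}=p^{2si-j(j+1)/2}\,W^j_{j-i}(\psi)$. Define $B_\psi(s)=(b_{ij})_{0\le i,j\le n}$ by
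\begin{equation}\label{eq_b}
b_{ij}=0\ \ (i>j),\qquad b_{ii}=1,\qquad
b_{ij}=\frac1{m_{ii}-m_{jj}}\sum_{r=i}^{j-1}b_{ir}m_{rj}\ \ (i<j).
\end{equation}

\begin{corollary}[cf.\ {\cite[Theorem 4.1]{Wal}, \cite[Proposition 2.10]{Gu1}}]\label{cor_eigen}
The vector $\varphi_\nu=\sum_jb_{\nu j}h_j$ satisfies $U\varphi_\nu=p^{l(s,\nu)}\varphi_\nu$. Hence $E^{n,(\nu)}_{k,\psi}(Z,s)=E(\varphi_\nu;Z)$ is an eigenfunction of $U(p)$ with eigenvalue $p^{l(s,\nu)}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem_power}, $(U\varphi)(w_j)=p^{l(s,j)}\sum_{S\in\Sym^j(\F_p)}\varphi(w_j\bn(S/p))$. As $\psi^2=1$, a summand depends only on the equivalence class of $S$. So let $S=\diag(0_i,\lambda)$ with $\lambda$ diagonal and invertible. Applying
\[
\begin{pmatrix}0&-1\\1&x\end{pmatrix}=\begin{pmatrix}x^{-1}&-1\\0&x\end{pmatrix}\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}
\]
to each diagonal entry $x$ of $\lambda/p$, we find that the summand is $\psi(\det\lambda)p^{-2s(j-i)}\varphi(w_i)$. Thus $Uh_i=p^{n(k/2-s)}\sum_{j\ge i}m_{ij}h_j$, and (\ref{eq_b}) is the eigenvector equation for this triangular matrix.
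\end{proof}

\begin{remark}
The classical count of symmetric matrices over $\F_p$ (\cite{Car}) evaluates $W^j_m(\psi)$. With $t=[m/2]$, it is $\prod_{r=j-m+1}^j(p^r-1)\big/\prod_{r=1}^t(p^{2r}-1)$ multiplied by $p^{t(t+1)}$ if $\psi=\chi_0$, by $\chi_p(-1)^tp^{t^2}$ if $\psi=\chi_p$ and $m$ is even, and by $0$ otherwise. So (\ref{eq_b}) is the recursion by which \cite{Gu1} defines $B_\psi(s)$. These values play no part in our proof. Closed formulas for $b_{ij}$ are in \cite{Gu2}.
\end{remark}

Letting $N\to\infty$ gives the coordinates in the eigenbasis.

\begin{proposition}\label{prop_coeff}
If $\varphi=\sum_\nu c_\nu\varphi_\nu$, then
\[
c_r=\lim_{N\to\infty}\int_{p^{-N}\Sym^r(\Z_p)}\varphi(w_r\bn(x))\,dx.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem_power} the integral equals $\sum_{\nu\le r}c_\nu b_{\nu r}\,p^{N(l(s,\nu)-l(s,r))}$. Since $l(s,j)-l(s,j-1)=2s-j$ has positive real part, the terms with $\nu<r$ tend to $0$.
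\end{proof}

\section{Intertwining integrals}\label{sec_GK}

We fix a place $v$, and show that $f_{v,s}$ behaves like a spherical vector even when $\w_v$ is ramified.

\subsection{Integrals of rank one}

Let $Q\subset P$ be the Borel subgroup in which $A_\eta$ is lower triangular, and let $a_1,\dots,a_n$ be the diagonal entries of $A_\eta$. For $z\in\C^n$ define
\[
F_z(\eta u)=\prod_{i=1}^n\w_v(a_i)|a_i|_v^{z_i+i}\cdot\phi_v(u)\qquad(\eta\in Q(\Q_v),\ u\in K_v).
\]
Then $f_{v,s}=F_{(2s-1,\dots,2s-n)}$.

Let $\iota_i\colon\SL_2\to G$ be the embeddings attached to the simple roots of $Q$. Thus $\iota_1$ acts on the coordinates $(1,n+1)$. For $2\le i\le n$, $\iota_i$ is $\bm$ composed with the action on the coordinates $(i,i-1)$, in this order. Put
\[
g_i(x)=\iota_i\begin{pmatrix}0&-1\\1&x\end{pmatrix},\qquad (T_iF)(g)=\int_{\Q_v}F(g_i(x)g)\,dx.
\]
Let $\sigma_1$ change the sign of $z_1$, and for $i\ge2$ let $\sigma_i$ exchange $z_{i-1}$ and $z_i$. We use the functions $\zeta_q(t)=(1-q^{-t})^{-1}$, $\zeta_\infty(t)=\pi^{-t/2}\Gamma(t/2)$ and
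\[
\beta_v(t)=\frac{\zeta_v(t)}{\zeta_v(t+1)},\qquad R(t)=\frac{\Gamma((t+1+k)/2)}{\Gamma((t+1+\delta)/2)},
\]
\[
\alpha_v(t)=\begin{cases}
\dfrac{1-\w_q(q)q^{-t-1}}{1-\w_q(q)q^{-t}}&\text{if $v=q$ and $\w_q$ is unramified,}\\[8pt]
\theta&\text{if $v=p$ and $\psi=\chi_p$,}\\[2pt]
(\sqrt{-1})^{-\delta}\,\beta_\infty(t+\delta)\,R(-t)/R(t)&\text{if $v=\infty$.}
\end{cases}
\]

\begin{lemma}\label{lem_rank1}
Put $t=z_1$ if $i=1$ and $t=z_i-z_{i-1}$ if $i\ge2$. For $\re t>0$,
\[
T_1F_z=\alpha_v(t)F_{\sigma_1z},\qquad T_iF_z=\beta_v(t)F_{\sigma_iz}\quad(i\ge2).
\]
\end{lemma}

\begin{proof}
As usual, $T_iF_z$ transforms on the left under $Q(\Q_v)$ like $F_{\sigma_iz}$. Indeed, the $i$-th simple root group translates $x$, the other positive root groups generate a group normalized by $\iota_i(\SL_2)$, and the torus rescales $x$ by $a_1^2$ or $a_i/a_{i-1}$. It is therefore enough to compare the two sides on $K_v$.

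Let $i\ge2$. The function $\phi_v$ is left invariant under $\iota_i(\SL_2)\cap K_v$, which lies in $P$ and has $\det D=1$. By the Iwasawa decomposition of $\SL_2$, for $u\in K_v$ we have $F_z(g_i(x)u)=\|x\|^{-t-1}\phi_v(u)$, where $\|x\|=\max(1,|x|_q)$ or $\sqrt{1+x^2}$. The integral of $\|x\|^{-t-1}$ is $\beta_v(t)$.

Let $i=1$. Then $F_z(\iota_1(g))$ is a function $F(c,d)$ of the bottom row of $g\in\SL_2(\Q_v)$. At a finite place,
\begin{equation}\label{eq_Fcd}
F(c,d)=\begin{cases}\w_v(d)\,|d|_v^{-t-1}&\text{if $|c|_v<|d|_v$,}\\ \phi_v(w_1)\,\w_v(c)\,|c|_v^{-t-1}&\text{if $|c|_v\ge|d|_v$.}\end{cases}
\end{equation}
When $\phi_v$ is a character, both sides of the lemma transform by it on the right, and we need only check that $\int F(1,x)\,dx=\alpha_v(t)$. If $v=q$ and $\w_q$ is unramified, the integral is $1+(1-q^{-1})\sum_{m\ge1}\w_q(q)^mq^{-mt}=\alpha_q(t)$. If $v=\infty$, it is Cauchy's beta integral
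\[
\int_\R\frac{|x+\sqrt{-1}|^{k-t-1}}{(x+\sqrt{-1})^{k}}\,dx
=(\sqrt{-1})^{-k}\frac{2^{1-t}\pi\,\Gamma(t)}{\Gamma(\frac{t+1+k}2)\,\Gamma(\frac{t+1-k}2)}.
\]
This equals $\alpha_\infty(t)$, by the duplication and reflection formulas in the form
\[
2^{1-t}\sqrt\pi\,\Gamma(t)=\Gamma(\tfrac{t+\delta}2)\,\Gamma(\tfrac{t+1-\delta}2),\qquad
\Gamma(\tfrac{t+1-\delta}2)\big/\Gamma(\tfrac{t+1-k}2)=(\sqrt{-1})^{k-\delta}R(-t).
\]

There remains the case $i=1$, $v=p$, $\psi=\chi_p$. Both sides transform in the same way on the right under $K_0$, and $K_p=\bigcup_IQ(\Z_p)w_IK_0$ by the Bruhat decomposition modulo $p$. So we compare them at the $w_I$. We have $\phi_p(w_I)=\theta^{\sharp I}$, since $w_I$ is conjugate to $w_{\sharp I}$ by a permutation of coordinates. If $1\notin I$, then $w_I$ commutes with $\iota_1(\SL_2)$, and hence $F_z(\iota_1(g)w_I)=\theta^{\sharp I}F_z(\iota_1(g))$ for every $z$. This leaves only the two points $1$ and $w_1$. As $\w_p$ is ramified, it has integral zero on each set $p^m\Z_p^\times$. Thus (\ref{eq_Fcd}) gives
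\[
(T_1F_z)(1)=\int F(1,x)\,dx=\theta,\qquad
(T_1F_z)(w_1)=\int F(x,-1)\,dx=\frac{\chi_p(-1)}p=\theta^2.
\]
These are the values of $\theta F_{\sigma_1z}$ at $1$ and $w_1$.
\end{proof}

\subsection{The product formula}

\begin{proposition}\label{prop_GK}
For $\re s>\kappa_n$ and $0\le r\le n$ we have the absolutely convergent integral
\[
\int_{\Sym^r(\Q_v)}f_{v,s}(w_r\bn(x)g)\,dx=c_{v,r}(s)\,F_{z(r)}(g),
\]
where $z(r)=(r-2s,\dots,1-2s,\ 2s-r-1,\dots,2s-n)$ and
\[
c_{v,r}(s)=\prod_{j=1}^r\alpha_v(2s-j)\prod_{i=1}^{[r/2]}\frac{\zeta_v(4s+2i-2r-1)}{\zeta_v(4s-2i)}.
\]
\end{proposition}

\begin{proof}
Denote the integral by $J_r(g)$, so that $J_0=f_{v,s}=F_{z(0)}$. We claim that $J_r=T_1T_2\cdots T_rJ_{r-1}$. For $r=1$ this is the definition of $T_1$. For $r\ge2$, multiplying out gives
\[
g_r(x_r)\cdots g_2(x_2)=\bm(\Pi)\,\bm\begin{pmatrix}1&0\\y&\1_{r-1}\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&\1_{r-1}\\(-1)^{r-1}&0\end{pmatrix},
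\]
with $y=\tp(x_2,-x_3,\dots,(-1)^rx_r)$. Conjugation by $\bm(\Pi)$ shifts the coordinates $1,\dots,r-1$ to $2,\dots,r$, and $\bm\begin{smatrix}1&0\\y&\1\end{smatrix}w_1=w_1\bn\begin{smatrix}0&-\tp y\\-y&0\end{smatrix}$. Hence for $x'\in\Sym^{r-1}(\Q_v)$,
\[
w_{r-1}\bn(x')\,g_r(x_r)\cdots g_1(x_1)=\bm(\Pi)\,w_r\,\bn\begin{pmatrix}x_1&-\tp y\\-y&x'\end{pmatrix}.
\]
Since $\det\Pi=1$, the function $f_{v,s}$ is left invariant under $\bm(\Pi)$, and the claim follows by Fubini's theorem.

Now apply Lemma \ref{lem_rank1} to $F_{z(r-1)}$. The operators $T_r,\dots,T_2$ move the entry $2s-r$ to the front, past $1-2s,\dots,r-1-2s$, and then $T_1$ changes its sign. We arrive at $F_{z(r)}$, multiplied by
\[
\alpha_v(2s-r)\prod_{i=1}^{r-1}\beta_v(4s-r-i)=\alpha_v(2s-r)\,\frac{\zeta_v(4s-2r+1)}{\zeta_v(4s-r)}.
\]
In the product $\prod_{j=1}^r\zeta_v(4s-2j+1)/\zeta_v(4s-j)$ the denominators with odd $j$ cancel, and the second product in $c_{v,r}(s)$ is left.

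Finally, $|f_{v,s}|$ is bounded by the corresponding function for $\psi=\chi_0$, $k=0$ and the parameter $\re s$. That function is positive, and the same computation applied to it proves absolute convergence.
\end{proof}

\section{Functional equations}\label{sec_FE}

We quote the theorem of Langlands for the parabolic subgroup $P$ and the character $\w$.

\begin{theorem}[{\cite{La1}; see \cite[Part I, Main Theorem (a)]{Ar}, \cite[VI.2.1]{MW}}]\label{thm_La}
Let $f_s\in\bigotimes_vI_v(s)$ be $\prod_vK_v$-finite, with restriction to $\prod_vK_v$ independent of $s$. Then
\[
E(g,f_s)=\sum_{\g\in P(\Q)\backslash G(\Q)}f_s(\g g),\qquad
(Mf_s)(g)=\int_{\Sym^n(\A)}f_s(w_n\bn(x)g)\,dx
\]
converge absolutely for $\re s>\kappa_n$ and continue meromorphically to $\C$. Moreover $Mf_s\in\bigotimes_vI_v(\kappa_n-s)$ and $E(g,f_s)=E(g,Mf_s)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_scalar}]
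By (\ref{eq_Eh}) we have $\mathcal F(Z,s)=d(s)E(f_{p,s};Z)$.

(1) Let $f_s=\bigotimes_vf_{v,s}$. The $i$-th entry of $z(n)$ is $2(\kappa_n-s)-i$, so $F_{z(n)}=f_{v,\kappa_n-s}$. By Proposition \ref{prop_GK}, $Mf_s=c(s)f_{\kappa_n-s}$ with $c(s)=\prod_vc_{v,n}(s)$. We have $\prod_v\zeta_v=\xi$ and
\[
\prod_v\alpha_v(t)=\frac{\xi_\psi(t)}{\xi_\psi(t+1)}\cdot\frac{R(-t)}{R(t)};
\]
for $\psi=\chi_p$ this uses $(\sqrt{-1})^{-\delta}\theta=p^{-1/2}$. Therefore
\[
c(s)=\prod_{j=1}^n\frac{R(j-2s)}{R(2s-j)}\cdot\frac{\xi_\psi(2s-n)}{\xi_\psi(2s)}\prod_{i=1}^{[n/2]}\frac{\xi(4s+2i-2n-1)}{\xi(4s-2i)}.
\]
The denominator is $d(s)$, because $\prod_jR(2s-j)=\Gamma_n(s+k/2)/\Gamma_n(s+\delta/2)$. The numerator is $d(\kappa_n-s)$, by the substitution $j\mapsto n+1-j$ and the functional equations of $\xi_\psi$ and $\xi$. Theorem \ref{thm_La} now reads $d(s)E(g,f_s)=d(\kappa_n-s)E(g,f_{\kappa_n-s})$, which is (1).

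(2) Let $\re s>\kappa_n$. Propositions \ref{prop_coeff} and \ref{prop_GK}, with $v=p$ and $g=1$, give $f_{p,s}=\sum_\nu c_{p,\nu}(s)\varphi_\nu$. The product $\prod_{j=1}^\nu\alpha_p(2s-j)$ is $\theta^\nu$ for $\psi=\chi_p$, and it telescopes to $(1-p^{-2s})/(1-p^{\nu-2s})$ for $\psi=\chi_0$. Thus $c_{p,\nu}(s)=\g_\nu(\psi,s)$. This gives (2) for $\re s>\kappa_n$, and then for all $s$ by continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_eigen}]
By Theorem \ref{thm_scalar},
\[
\sum_{\nu=0}^n\Bigl(\E^{n,(\nu)}_{k,\psi}(Z,s)-\E^{n,(n-\nu)}_{k,\psi}(Z,\kappa_n-s)\Bigr)=0.
\]
By Corollary \ref{cor_eigen}, continued in $s$, and by (\ref{eq_l}), the operator $U(p)$ multiplies the $\nu$-th term by $p^{l(s,\nu)}$. These eigenvalues are distinct functions of $s$. Applying $\prod_{j\ne\nu}(U(p)-p^{l(s,j)})$ shows that the $\nu$-th term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_matrix}]
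The $\nu$-th entry of $B_\psi(s)\mathbf E(s)$ is $\g_\nu(\psi,s)^{-1}\E^{n,(\nu)}_{k,\psi}(Z,s)$. So Theorem \ref{thm_eigen} says that $B_\psi(\kappa_n-s)\mathbf E(\kappa_n-s)=T_\psi(s)B_\psi(s)\mathbf E(s)$.
\end{proof}

\section{Example}\label{sec_ex}

Let $n=2$ and $\psi=\chi_p$, and abbreviate $\E^2_{k,\chi_p}(w_j;Z,s)$ to $\E_j(s)$. Here $b_{01}=b_{12}=0$, $\g_0=1$, $\g_1=\theta$, and
\[
b_{02}=-\theta^2\,\frac{p^3-p^2}{p^{4s}-p^3},\qquad \g_2=\theta^2\,\frac{p^{4s}-p^2}{p^{4s}-p^3}.
\]
Since $b_{02}+\g_2=\theta^2$, we have
\[
\E_0+\theta\,\E_1+\theta^2\,\E_2=(\E_0+b_{02}\E_2)+\g_1\E_1+\g_2\E_2,
\]
which confirms Theorem \ref{thm_scalar} (2) directly. The left side is invariant under $s\mapsto3/2-s$. On the right side this substitution exchanges the first and last terms and fixes the middle one. In particular $\E_1(s)=\E_1(3/2-s)$, the equation that is tested on positive definite Fourier coefficients in \cite[section 5]{Gu1}.

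\end{document}
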